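\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{ex}[defi]{Example}

\def\id{\operatorname{id}}
\def\sem{_{\mathrm{sem}}}
\def\syn{_{\mathrm{syn}}}
\def\BF{\operatorname{BF}}
\def\strat{\mathbb{S}}

\title{Breaking QBF Symmetries Path by Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Kauers and Seidl showed that the lexicographic constraints on the
  existential variables of a quantified Boolean formula (QBF) form a symmetry
  breaker. We give a short, self-contained proof of their theorem in its full
  generality. As in the propositional case, an assignment that violates a
  constraint is repaired by applying the symmetry behind that constraint.
  A check of two cases shows that doing this to each path of a strategy
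  produces a strategy again. The proof yields a single map on assignments
  that normalizes all strategies at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

A symmetry breaker allows a solver to assume something without loss of
generality, and like every such assumption it needs a justification. For the
lexicographic constraints of Crawford et al.~\cite{CGLR96} in SAT, the
justification is short: if a solution violates a constraint, apply the
corresponding symmetry. The result is a smaller solution, so this can happen
only finitely often. The same descent underlies the certification of symmetry
breaking by dominance~\cite{BGMN}. For QBF there is an obstacle. A solution is
now a whole tree of assignments, and a symmetry that improves one of its paths
may spoil another.

Symmetry breaking constraints for QBF go back to Audemard, Jabbour, and
Sa\"\i s~\cite{AJS07a,AJS07b}. Kauers and Seidl~\cite{KS18} built a general
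theory, in which symmetries may send variables to arbitrary formulas and in
which groups also act on strategies. Its main theorem (Thm.~21; all numbers
refer to the preprint of February 2018) states that the lexicographic
constraints on the existential variables meet every orbit of strategies.
Their proof orders the strategies and takes a minimal one in an orbit. It then
lifts a symmetry from formulas to strategies (Lemma~10) and confines the effect
to one subtree by an exchange argument (Lemma~13). Recently, Seip, Hofstadler,
Kauers, and Seidl~\cite{SHKS} extended the theorem to dependency quantified
formulas. As outlined in their introduction, on which our comparison rests,
they do so by characterizing when interpretations can be glued together.

Our aim is to show that for QBF the propositional argument is already
enough. We repair every path on its own, without looking at the rest of the
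tree. This works because being a strategy is, apart from the number of paths,
a condition on \emph{pairs} of paths, and repairs preserve this condition.
No order on strategies, no exchange or gluing of subtrees, and no induction
over the prefix is needed. The whole proof consists of
Lemmas~\ref{lem:pairs}, \ref{lem:blocks}, and~\ref{lem:repair} and the two
paragraphs below Thm.~\ref{thm:main}. Only definitions are taken
from~\cite{KS18}; no result is quoted.

Some ingredients are familiar. Lemma~\ref{lem:pairs} is a version, for game
trees, of the description of the minterms of a read-once formula as
cliques~\cite{KLNSW93}. Applying a conditional move to all members of a family
is in the spirit of shifting in extremal set theory~\cite{EKR61}. The final
step of swapping two strategies and fixing all others also occurs
in~\cite{KS18}. What we add is Lemma~\ref{lem:repair}, together with the
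observation that it suffices.

\section{Quantified Boolean Formulas}\label{sec:qbf}

Let $\BF(X)$ be the set of Boolean formulas over $X=\{x_1,\dots,x_n\}$, and
write $[\phi]_\sigma$ for the value of $\phi$ under an assignment
$\sigma\colon X\to\{0,1\}$. We read $\sigma$ as the word
$\sigma(x_1)\cdots\sigma(x_n)$ and compare assignments lexicographically.
Throughout, $P=Q_1x_1\dots Q_nx_n$ with $Q_i\in\{\forall,\exists\}$ is a fixed
prefix, and $u$ is the number of its universal variables. A \emph{block} is a
maximal run of consecutive variables with the same quantifier.

An \emph{existential strategy}, or \emph{strategy} for short, is a rooted tree
with one level of edges for each of $x_1,\dots,x_n$, in this order. At an
existential level every node has one outgoing edge, labeled $0$ or~$1$. At a
universal level every node has two, labeled $0$ and~$1$. Each path from the
root to a leaf spells an assignment, and we identify a strategy with the set of
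its paths. The set of all strategies is $\strat_\exists(P)$. A strategy is
\emph{winning} for the QBF $P.\phi$ if all its paths satisfy~$\phi$, and
$P.\phi$ is true if such a strategy exists.

Call two assignments \emph{compatible} if they are distinct and the first
variable on which they differ is universal.

\begin{lem}\label{lem:pairs}
  The strategies are exactly the sets of $2^u$ pairwise compatible
  assignments. Hence a map on assignments that sends compatible pairs to
  compatible pairs sends strategies to strategies.
\end{lem}
\begin{proof}
  Arrange a nonempty set of assignments as a tree by merging common initial
  segments. Its members are pairwise compatible iff this tree branches only at
  universal levels. In that case the number of nodes stays the same across an
  existential level and at most doubles across a universal one. So there are
  $2^u$ paths iff every node at a universal level branches. For the second
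  claim, note that compatible assignments are distinct, so the image of a
  strategy still has $2^u$ members. \qed
\end{proof}

\section{Syntactic and Semantic Symmetries}\label{sec:sym}

Let $G\syn$ be a group acting on $\BF(X)$. For $g\in G\syn$ and an
assignment~$\sigma$, the assignment $g(\sigma)$ is given by
$g(\sigma)(x)=[g(x)]_\sigma$.

\begin{defi}\label{def:adm}
  The action of $G\syn$ is \emph{admissible} if for all $g\in G\syn$
  \begin{enumerate}
  \item $[\phi]_{g(\sigma)}=[g(\phi)]_\sigma$ for all formulas $\phi$ and
    assignments~$\sigma$, and
  \item for each $x\in X$, all variables of $g(x)$ lie in the block of~$x$.
  \end{enumerate}
\end{defi}
From now on the action is admissible. The first condition gives
$h(g(\sigma))(x)=[g(h(x))]_\sigma=(gh)(\sigma)(x)$. Thus $G\syn$ acts on
assignments from the right and splits them into orbits.

\begin{lem}\label{lem:blocks}
  If $g\in G\syn$ and $\sigma,\tau$ first differ in the block~$B$, then so do
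  $g(\sigma),g(\tau)$.
\end{lem}
\begin{proof}
  If $\sigma,\tau$ agree on the first $k$ blocks, then so do
  $g(\sigma),g(\tau)$, by the second condition. The converse follows by
  applying this to~$g^{-1}$. \qed
\end{proof}

\begin{defi}\label{def:assoc}
  The \emph{associated group} $G\sem$ of $G\syn$ consists of all permutations
  $f$ of $\strat_\exists(P)$ such that, for every strategy~$s$, each path of
  $f(s)$ lies in the $G\syn$-orbit of some path of~$s$.
\end{defi}
This is a group, because it is a nonempty set of permutations of a finite set
and is closed under composition.

Given a QBF $P.\phi$, we call $G\syn$ a \emph{syntactic symmetry group} if
$g(\phi)$ is equivalent to $\phi$ for all $g\in G\syn$, that is, if the value
of $\phi$ is constant on orbits. A group acting on $\strat_\exists(P)$ is a
\emph{semantic symmetry group} if it sends winning strategies to winning
strategies. In particular, the associated group of a syntactic symmetry group
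is a semantic one.

\section{Symmetry Breakers}\label{sec:breakers}

\begin{defi}\label{def:breaker}
  Let $H$ be a group acting on $\strat_\exists(P)$. A formula $\psi$ is an
  \emph{existential symmetry breaker} for $G\syn$ and $H$ if for each strategy
  $s$ one can find $g\in G\syn$ and $f\in H$ such that all paths of $f(s)$
  satisfy~$g(\psi)$.
\end{defi}
The purpose of this notion is explained by Thm.~16 of~\cite{KS18}. The next
section does not depend on that result, but it follows quickly from the two
lemmas above.

\begin{thm}\label{thm:sound}
  Let $G\syn$ be a syntactic and $H$ a semantic symmetry group for $P.\phi$,
  and let $\psi$ be an existential symmetry breaker for them. Then $P.\phi$
  and $P.(\phi\land\psi)$ have the same truth value.
\end{thm}
\begin{proof}
  A winning strategy for $P.(\phi\land\psi)$ also wins $P.\phi$. Conversely,
  let $s$ win $P.\phi$ and take $g,f$ as in Def.~\ref{def:breaker}. Every
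  $\sigma\in f(s)$ satisfies $\phi$ and~$g(\psi)$, so $g(\sigma)$ satisfies
  $\phi\land\psi$. These assignments $g(\sigma)$ form a strategy by
  Lemmas~\ref{lem:pairs} and~\ref{lem:blocks}. \qed
\end{proof}

\section{Construction of Symmetry Breakers}\label{sec:main}

For an existential variable $x_i$ and $g\in G\syn$, consider the
\emph{constraint}
\[
  C_{i,g}=\Bigl(\bigwedge_{j<i}(x_j\leftrightarrow g(x_j))\Bigr)
          \to\bigl(x_i\to g(x_i)\bigr).
\]
An assignment $\sigma$ violates it iff $\sigma$ and $g(\sigma)$ first differ at
$x_i$ and $g(\sigma)<\sigma$. The \emph{repair} for this constraint is the map
\[
  r_{i,g}(\sigma)=
  \begin{cases}
    g(\sigma)&\text{if $\sigma$ violates $C_{i,g}$,}\\
    \sigma&\text{otherwise.}
  \end{cases}
\]
Up to equivalence of formulas, both depend on $g$ only through the permutation
it induces on assignments. We keep one $g$ for each such permutation, so that
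there are finitely many constraints even if $G\syn$ is infinite.

\begin{lem}\label{lem:repair}
  Every repair sends strategies to strategies.
\end{lem}
\begin{proof}
  Let $r=r_{i,g}$, and let $\sigma,\tau$ first differ in a universal
  block~$B$. By Lemma~\ref{lem:pairs}, it suffices to show that
  $r(\sigma),r(\tau)$ also first differ in~$B$. Being existential, $x_i$ is
  not in~$B$.

  Case~1: $x_i$ comes after~$B$. Then the claim holds because $r$ never
  changes a variable before~$x_i$.

  Case~2: $x_i$ comes before~$B$. Then $C_{i,g}$ only involves blocks
  before~$B$, and there $\sigma$ and $\tau$ agree. So $r$ either fixes both or
  applies $g$ to both, and the claim follows from Lemma~\ref{lem:blocks}. \qed
\end{proof}

We can now prove the main theorem of~\cite{KS18}.

\begin{thm}\label{thm:main}
  Let $G\syn$ act admissibly on $\BF(X)$, with associated group~$G\sem$. Then
  \[
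    \psi=\bigwedge_{i:\,Q_i=\exists}\ \bigwedge_{g\in G\syn}C_{i,g}
  \]
  is an existential symmetry breaker for $G\syn$ and~$G\sem$.
\end{thm}
\begin{proof}
  Let $R$ be the composition of all repairs, in any order. If $\sigma$
  satisfies~$\psi$, no repair moves it. Otherwise some repair does, and
  $R(\sigma)<\sigma$ because every move is a decrease. There are only $2^n$
  assignments, so the iterate $\nu=R^{2^n}$ sends each assignment to one that
  satisfies $\psi$ and lies in the same orbit.

  Let $s$ be a strategy. By Lemma~\ref{lem:repair},
  $t=\{\nu(\sigma):\sigma\in s\}$ is a strategy. All its paths satisfy~$\psi$,
  and it meets exactly the same orbits as~$s$. Therefore the permutation $f$
  that swaps $s$ with $t$ and fixes all other strategies belongs to~$G\sem$.
  This $f$ and $g=\id$ are as required in Def.~\ref{def:breaker}. \qed
\end{proof}

\begin{ex}
  Let $P=\forall x_1\exists x_2\forall x_3\exists x_4$ and $G\syn=\{\id,g\}$,
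  where $g$ negates $x_2$ and $x_3$ and fixes $x_1$ and~$x_4$. Both $\psi$ and
  $C_{2,g}$ are equivalent to $\neg x_2$. In the strategy
  $\{0000,0011,1100,1111\}$ the last two paths violate this constraint.
  Applying $g$ to all four paths would mend these two and spoil the others.
  The repair $r_{2,g}$ instead gives $\{0000,0011,1010,1001\}$. It has changed
  the universal variable $x_3$ on two paths, and the result is nevertheless a
  strategy.
\end{ex}

The universal version needs no further argument. Universal strategies for $P$
are the existential strategies for the prefix with all quantifiers flipped,
which has the same blocks. So every universal strategy is equivalent, under the
corresponding associated group, to one whose paths all falsify
$\neg\bigwedge_{i:\,Q_i=\forall}\bigwedge_{g\in G\syn}C_{i,g}$. In the
terminology of~\cite{KS18}, this formula is a universal symmetry breaker.

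Our proof also avoids a step of the original one that needs correction.
There, the exchange lemma is applied to the set of all $h\in G\syn$ for which
$h(\sigma)$ agrees with $\sigma$ before~$x_i$, and this set is treated as a
subgroup. It need not be one. For $P=\exists x_1\exists x_2$, $g(x_1)=x_2$,
$g(x_2)=\neg x_1$, $\sigma=11$, and $i=2$, we have $g(\sigma)=10$ and
$g^2(\sigma)=00$, so the set contains $g$ but not~$g^2$. As we have seen, the
theorem itself is not affected.

The argument gives a little more than was stated. First, $\nu$ depends neither
on the strategy nor on a matrix~$\phi$. Whenever $G\syn$ is a syntactic
symmetry group for $P.\phi$, this one map turns every winning strategy for
$P.\phi$ into one for $P.(\phi\land\psi)$. Second, all proofs remain valid as
written if $g(x)$ may also contain variables from blocks before that of~$x$;
a strict generalization of the QBF theorem is also obtained in~\cite{SHKS}.
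On the other hand, the two cases of Lemma~\ref{lem:repair} rely on the blocks
being linearly ordered. For dependency quantified formulas the naive analog of
$\psi$ is unsound~\cite{SHKS}, and it would be interesting to know whether the
side conditions used there can be expressed as the requirement that repairs
preserve a suitable notion of compatibility.

\end{document}
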